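# Spectral splitting up to the exponent (n−1)/(n−2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complete n-manifold with two ends and −γΔ+Ric ≥ 0 splits if γ < 4/(n−1), and this is false for larger γ. We show that, up to γ = (n−1)/(n−2), the only obstruction is an end of finite volume. Two ends of infinite volume force a product splitting for γ < (n−1)/(n−2), and a warped splitting at the endpoint. Below the endpoint, sufficiently slow volume decay is enough, and our rate is optimal for γ < n/(n−1). We deduce one-end theorems for stable minimal hypersurfaces in all dimensions.

## 1. Introduction

Throughout, (Mⁿ,g) is smooth, complete, connected, noncompact and without boundary, and n ≥ 3. Let λ(x) be the least eigenvalue of the Ricci tensor at x, and put

$$L_\gamma=-\gamma\Delta+\lambda,\qquad \gamma_0=\frac4{n-1},\qquad \gamma_1=\frac{n-1}{n-2}.$$

Then γ₀ ≤ γ₁, with equality only for n = 3. We write $L_\gamma\ge0$ if the quadratic form of $L_\gamma$ is nonnegative on $C_c^\infty(M)$. Equivalently, $L_\gamma u\ge0$ for some positive u ∈ C²(M) [FCS]. An *end* is an unbounded component of the complement of a compact set.

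### Previous results

Antonelli–Pozzetta–Xu [APX] and Catino–Mari–Mastrolia–Roncoroni [CMMR] proved that if γ < γ₀, $L_\gamma\ge0$ and M has two ends, then M is a product ℝ×N. In the same range, Hong–Wang [HW] proved that M has finitely many ends if $L_\gamma\ge0$ outside a compact set. For γ ≥ γ₀ the following is known.

* If n = 3 and γ = 2, two ends force a warped product. If n ≥ 4, this fails already at γ = γ₀. Both facts are due to Sun–Wang–Zhu [SWZ] and Mannella–Pozzetta [MP].
* At γ = γ₁, two ends force a warped product if $u^{-2(n-3)/(n-2)}g$ is complete for some positive supersolution u [SWZ].
* At γ = γ₁, two nonparabolic ends force a warped product under completeness and growth assumptions on the potential (Li–Wang [LW2], refined by Cheng–Zhou [CZ]).
* For γ < γ₁, two ends force a product if Ric ≥ 0 outside a compact set [CMMR].
* For γ > γ₁, positivity of $L_\gamma$ is preserved by connected sums (Antonelli–Xu [AX2]).

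For n ≥ 4, these splitting theorems beyond γ₀ all need control at infinity of the curvature, the potential or a supersolution. We need only a condition on the volume of the ends.

### New results

Let $B_r$ be the open ball about a fixed point o, and put $V_E(r)=\operatorname{Vol}(E\setminus B_r)$. For 0 < γ ≤ γ₁ let

$$q_\pm=\frac{2-\gamma\pm2\sqrt{1-\gamma/\gamma_1}}{\gamma}$$

be the roots of $\gamma(1+q)^2=4\left(q+\frac1{n-1}\right)$. The sign of $q_-$ is that of γ − γ₀.

**Definition.** Let 0 < γ ≤ γ₁. An end E is *γ-thick* if at least one of the following holds.

* (a) Vol(E) = ∞.
* (b) γ < γ₀, or n = 3.
* (c) γ = γ₀ < γ₁, and there is no c > 0 with $V_E(r)=O(e^{-cr})$.
* (d) γ₀ < γ < γ₁, and $\limsup_{r\to\infty} r^{q/q_--1}V_E(r)=\infty$ for some $q\in(q_-,q_+)$ with q ≤ 1.

In (d), q = 1 is allowed exactly when γ < n/(n−1).

**Theorem 1.** *Let 0 < γ ≤ (n−1)/(n−2). Suppose that $L_\gamma\ge0$ and that M has two disjoint γ-thick ends, for instance two ends of infinite volume.*

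1. *If γ < γ₁, then M is isometric to ℝ×N, with N closed and $\mathrm{Ric}_N\ge0$. Every positive C² supersolution of $L_\gamma$ is constant.*
2. *If γ = γ₁, then M is isometric to $(\mathbb R\times N,\,dt^2+f(t)^2g_N)$, with N closed and $\lambda=\mathrm{Ric}(\partial_t,\partial_t)$. Every positive C² supersolution is a solution.*

For n ≥ 3, case (b) is the theorem of [APX, CMMR] together with the three-dimensional endpoint theorem of [SWZ, MP]. The proof also recovers the two-ended theorem of [SWZ] in all dimensions (Remark 9). Nonparabolic ends have infinite volume, so the warped splitting of [LW2] for such ends holds without completeness or growth assumptions on the weight.

**Theorem 2.** *Let 0 < γ ≤ γ₁. If $L_\gamma\ge0$ outside a compact set, then the number of pairwise disjoint γ-thick ends of M is bounded.*

**Theorem 3 (sharpness).** *Let n ≥ 4 and γ ≥ γ₀. Remove from ℝⁿ a finite or infinite set of points at mutual distances at least 3. The result carries a complete metric with $L_\gamma\ge0$ in which the end E at each puncture satisfies:*

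1. *$V_E(r)\asymp e^{-cr}$ for some c > 0, if γ = γ₀;*
2. *$V_E(r)\asymp r^{1-1/q_-}$, if γ₀ < γ < γ₁;*
3. *Vol(E) < ∞ but $V_E\ne O(\omega)$, if γ = γ₁, where ω is any prescribed positive function tending to 0;*
4. *E is a Euclidean end, if γ > γ₁.*

Thus γ₁ cannot be increased, as one expects from [AX2], and (a) is optimal at γ₁. Condition (c) is optimal, and (d) is optimal for γ < n/(n−1). For n/(n−1) < γ < γ₁ we do not know the optimal exponent in (d).

Since γ₁ > 1, Theorems 1 and 2 apply to stable minimal hypersurfaces in every dimension. Recall that biRic(e,ν) = Ric(e,e) + Ric(ν,ν) − sec(e,ν) for orthonormal e, ν.

**Corollary 4.** *Let $M^n\to\bar M^{n+1}$, n ≥ 3, be a complete, connected, noncompact, two-sided minimal immersion, not necessarily proper. Let S be its shape operator and ν its unit normal, and assume $\bar M$ is complete.*

1. *Suppose that $\bar M$ has sec ≥ 0, or that it has biRic ≥ 0, sectional curvature bounded above and positive injectivity radius. If M is stable, then either M has one end, or it is a totally geodesic product ℝ×N with $\overline{\mathrm{Ric}}(\nu,\nu)=0$. If M has finite index, it has finitely many ends.*
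2. *Suppose that $\bar M=\mathbb R^{n+1}$ and $-\Delta-\frac{n-2}{n}|S|^2\ge0$. Then M has one end or is a catenoid.*

For sec ≥ 0, part 1 was proved by Li–Wang [LW1] for proper immersions, and the stable case was proved without properness for n ≤ 5 in [CMMR]. For biRic ≥ 0 it was known for n ≤ 4, with no bound on the geometry [APX, CMMR, HW]. Part 2 was proved in [CZ] under a growth condition on |S|. Cheng and Zhou asked whether that condition can be removed, and [CMMR] did so for n = 3.

### Method and credits

The use of the metric $u^{2\gamma}g$ goes back to Shen–Ye [SY], and its Busemann functions appear in [HW, SWZ]. Lemma 5(a),(b) below is the weighted comparison geometry of Wylie and Wylie–Yeroshkin [W, WY]. The measure $u^{2\gamma/(n-1)}dV$ appears in [AX1].

The new ingredient is Proposition 7: an end with no superharmonic Busemann function has small volume. We prove it by applying volume comparison from both endpoints of the same geodesics. One direction bounds u from below, and the other bounds a weighted volume. Klartag's needle decomposition [K] then gives the decay rate. It is needed only for cases (c) and (d).

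## 2. Estimates along geodesics

Fix 0 < γ ≤ γ₁ and put

$$k=n-1,\qquad \beta=1-\frac2k\in[0,1),\qquad \delta=\frac1\gamma-\frac1{\gamma_1}\ge0 .$$

For u > 0 write $w=u^\gamma$ and φ = log w. The inequality $L_\gamma u\ge0$ is equivalent to

$$\Delta\varphi+\gamma^{-1}|\nabla\varphi|^2\le\lambda. \tag{1}$$

In this section w is smooth and ĝ = w²g. Along a ĝ-geodesic σ, a dot denotes the derivative in ĝ-arclength. A prime denotes the derivative in g-arclength s.

A *needle* is a ĝ-geodesic σ together with a smooth positive function A along it, such that $\theta=w^kA$ satisfies

$$(\log\theta)^{\cdot\cdot}+\tfrac1k\big((\log\theta)^{\cdot}\big)^2+\mathrm{Ric}_{\hat g}(\dot\sigma,\dot\sigma)\le0. \tag{2}$$

For example, write $dV_g=A\,ds\,d\xi$ in ĝ-polar coordinates about a point, where $\xi\in S^k$. Then θ is the polar Jacobian of ĝ. So the radial geodesics, before the cut locus and with either orientation, are needles.

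On a needle put

$$J=wA,\qquad z=-J'/J,\qquad p=\varphi',\qquad \tau(s)=\int_0^s w^{-\beta}.$$

**Lemma 5.** *Consider a needle along which (1) holds.*

*(a) If z(0) > 0, then for all s ≥ 0 we have z(s) > 0 and $\tau(s)\le k/(w(0)^\beta z(0))$.*

*(b) For a radial needle issuing from x at s = 0, we have $J\le w(x)^{k-1}\tau^k$.*

*(c) Let γ < γ₁. Suppose the needle is defined on [0,ℓ), with A(0) = 1 and z(0) ≥ ε > 0. If γ < γ₀, then ℓ ≤ C. If γ ≥ γ₀ and $q\in(q_-,q_+)$, then for 0 < s < ℓ*

$$\int_s^\ell A^q\le\begin{cases}Ce^{-cs},&\gamma=\gamma_0,\\ Cs^{1-q/q_-},&\gamma>\gamma_0.\end{cases}$$

*The positive constants c, C depend only on n, γ, q, ε.*

*Proof.* Let H = A′/A = −z − p, so that $(\log\theta)^\cdot=(H+kp)/w$. The geodesic equation is $\nabla_{\sigma'}\sigma'=\nabla\varphi-p\sigma'$. Together with the conformal change formula, it gives

$$w^2\,\mathrm{Ric}_{\hat g}(\dot\sigma,\dot\sigma)=\mathrm{Ric}(\sigma',\sigma')-\Delta\varphi-(k-1)p'.$$

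Multiplying (2) by w², we get

$$H'+p'+\frac{H^2}k+Hp+\mathrm{Ric}(\sigma',\sigma')-\Delta\varphi\le0 .$$

By (1), it follows that

$$z'\ge \frac{H^2}{k}+Hp+\frac{p^2}\gamma=\frac{z^2}{k}-\beta zp+\delta p^2. \tag{3}$$

(a) By (3), $\frac{d}{d\tau}(w^\beta z)\ge\frac1k(w^\beta z)^2$. Integrating gives the claim.

(b) The same inequality says that $J^{1/k}$ is concave in τ. As s → 0 we have $A\sim s^k$, so $J/\tau^k\to w(x)^{1+k\beta}=w(x)^{k-1}$.

(c) Here δ > 0. Put $W_q=zA^{-q}$, which is positive by (a). By (3),

$$W_q'\ge A^{-q}\Big[\big(q+\tfrac1k\big)z^2+(q-\beta)zp+\delta p^2\Big]\ge\eta_q\,zW_q=\eta_q\,A^qW_q^2, \tag{4}$$

where

$$\eta_q=q+\frac1k-\frac{(q-\beta)^2}{4\delta}=\frac{(q-q_-)(q_+-q)}{4\delta}.$$

In particular $\eta_\beta>0$, so $q_-<\beta<q_+$. For $q\in(q_-,q_+)$, integrating (4) gives

$$\int_s^\ell A^q\le \frac1{\eta_qW_q(s)}. \tag{5}$$

If γ < γ₀, take q = 0 and s = 0 in (5).

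If γ ≥ γ₀, then (4) with $q_-$ in place of q gives $W_{q_-}\ge\varepsilon$. Hence

$$z^{q-q_-}=W_{q_-}^{\,q}\,W_q^{-q_-}\ge\varepsilon^q\,W_q^{-q_-}.$$

So (4) yields $W_q'\ge cW_q^{1-\alpha}$, where $\alpha=q_-/(q-q_-)$. Thus $W_q\ge\varepsilon e^{cs}$ if α = 0, and $W_q\ge cs^{1/\alpha}$ if α > 0. Now apply (5). ∎

We use the following results of Klartag [K, Theorems 1.4 and 1.5]. Consider a geodesically convex Riemannian n-manifold with measure $e^{-v}dV$. Assume it satisfies CD(κ,N) for some N > n, that is,

$$\mathrm{Ric}+\nabla^2v-\frac{dv\otimes dv}{N-n}\ge\kappa.$$

Let F be 1-Lipschitz. Its *transport rays* are the maximal open minimizing geodesics along which F has slope of absolute value one. They are pairwise disjoint.

* On their union, the measure disintegrates along the rays. On almost every ray the density is $e^{-\Psi}$, with Ψ smooth and $\ddot\Psi\ge\kappa+\dot\Psi^2/(N-1)$.
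* Let h be bounded and compactly supported, with integral zero. Suppose F maximizes ∫Fh among 1-Lipschitz functions. Then h = 0 almost everywhere off the rays, and h has integral zero on almost every ray.

**Lemma 6.** *For the volume measure of ĝ, the density θ on almost every transport ray satisfies (2).*

*Proof.* All tensors in this proof refer to ĝ. Fix ε > 0 and a point x. Choose a smooth function v with ∇v(x) = 0 and ∇²v(x) = −Ric(x). On a small strongly convex ball B about x, we have |∇v| ≤ ε and |Ric + ∇²v| ≤ ε. So $(B,e^{-v}dV)$ satisfies CD(−2ε, n+ε).

Apply the first statement above to $F|_B$. Its rays are the intersections of the original rays with B. By uniqueness of disintegration, their densities are constant multiples of $e^{-v}\theta$. Therefore, on almost every ray, inside B,

$$(\log\theta)^{\cdot\cdot}+\frac{((\log\theta)^\cdot-\dot v)^2}{k+\varepsilon}+\mathrm{Ric}(\dot\sigma,\dot\sigma)\le3\varepsilon,\qquad |\dot v|\le\varepsilon .$$

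Cover the manifold by countably many such balls, and let ε → 0 along a sequence. ∎

## 3. Thick ends have superharmonic Busemann functions

Let Z ⊂ M be compact, possibly empty. Let u ∈ C²(M) be positive, with $L_\gamma u\ge0$ on a neighbourhood of the closure of M∖Z. Let d be the distance of w²g, where $w=u^\gamma$. It induces the topology of M but may be incomplete. Volumes, Δ and the balls $B_r$ refer to g unless stated otherwise.

A function is *based on* a nonempty compact set Y if it has the form

$$F(x)=\min_{y\in Y}\big(\psi(y)+d(x,y)\big),\qquad\psi\in C(Y). \tag{6}$$

A *Busemann function* of an end E is a locally uniform limit of functions based on sets $Y_j\subset E\setminus B_j$, as j → ∞. For any F that is 1-Lipschitz for d, put

$$G_F(x)=\min_{\zeta\in Z}\big(F(\zeta)+d(x,\zeta)\big)-F(x)\ge0,$$

with $G_F=+\infty$ if Z is empty.

**Proposition 7.** *Suppose that no Busemann function b of E is superharmonic on the open set $\{G_b>0\}$. Then E is bounded in the metric $w^{-2\beta}g$, we have $\inf_Ew>0$, and E is not γ-thick.*

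*Proof.*

**Step 1: a quantitative form of the hypothesis.** We claim there is R, with $Z\cup\partial E\subset B_R$, having the following property. For every F based on a compact subset of $E\setminus B_{R+4}$, there is $\chi\in C_c^\infty(B_R)$ with

$$0\le\chi\le1,\qquad|\Delta\chi|\le1,\qquad G_F\ge\tfrac1R\ \text{ on }\operatorname{supp}\chi,\qquad\int F\Delta\chi\ge\tfrac1R. \tag{7}$$

Otherwise, choose a counterexample $F_R$ for each large integer R, normalized by $F_R(o)=0$. A subsequence converges to a Busemann function b, and $G_{F_R}\to G_b$ locally uniformly. Let χ be a nonnegative test function supported in $\{G_b>0\}$. After multiplication by a positive constant, it satisfies the first three conditions of (7) for all large R in the subsequence. It therefore violates the fourth, and so ∫bΔχ ≤ 0. This contradicts the hypothesis.

Fix R, and let $K=\overline{B}_{R+1}$. Let $Y\subset E\setminus B_{R+4}$ be compact and nonempty, and put $D=1+\operatorname{diam}_d(K\cup Y)$. *The positive constants c, C, ε, T below do not depend on Y or on the choices made in Step 2.*

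**Step 2: a smooth complete metric.** Let $\Omega\supset B_{R+4}\cup Y$ be a bounded open set, and let η ∈ (0,1). There is a smooth ŵ ≥ w such that:

* ĝ = ŵ²g is complete;
* ŵ ≤ 2w on Ω, and log ŵ satisfies (1) on Ω∖Z;
* the distance $\hat d$ of ĝ satisfies $d\le\hat d\le d+\eta$ on (K∪Y)².

To construct ŵ, first enlarge Ω so that any two points of K∪Y are joined in Ω by a path that minimizes d up to η/2. This is possible by compactness.

Next take a smooth bounded neighbourhood of the closure of Ω∖Z on which $L_\gamma u\ge0$. Since u is positive up to the boundary, each component has positive first Dirichlet eigenvalue for $L_\gamma$. Add to u a small multiple of the positive first eigenfunctions, cut off away from the closure of Ω∖Z. Then add a much smaller positive constant. The result exceeds u, and is a strict supersolution on the closure of Ω∖Z.

Approximate it in C² by a smooth function greater than u. Increase that function outside Ω so that it is at least 1 near infinity. Its γ-th power is ŵ.

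Choose η so small that the following holds. If $\hat F$ is defined by (6), with $\hat d$ in place of d and a compact subset of Y in place of Y, then the function χ of (7) satisfies

$$\int\hat F\Delta\chi\ge\frac1{2R},\qquad \hat F(x)<\hat F(\zeta)+\hat d(x,\zeta)\quad(x\in\operatorname{supp}\chi,\ \zeta\in Z). \tag{8}$$

This is possible because $0\le\hat F-F\le\eta$ on K. From now on, needles, J, z and τ refer to ŵ.

**Step 3: many needles contract.** Let $\hat F$ and χ be as in (8). Suppose that supp χ is covered, up to a null set, by disjoint minimizing needles with these properties:

* $\hat F$ decreases along them at unit ĝ-speed;
* they terminate at points of Y;
* $dV=A\,ds\,d\pi$ on their union, for a measure π on the set of needles.

After passing through a point x ∈ supp χ, a needle avoids Z, by (8). It also continues for g-length at least 4. On $B_{R+4}$ we have c ≤ ŵ ≤ C. So Lemma 5(a), applied on intervals of length one, gives

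$$z\le C\quad\text{at }x\text{ and for one unit of length after }x. \tag{9}$$

Almost everywhere on the needles, $\nabla\hat F=-\hat w\sigma'$. Integrate by parts along each needle. The terminal boundary term vanishes and the initial one is nonpositive, so

$$\frac1{2R}\le\iint\chi'J\,ds\,d\pi\le\iint\chi zJ\,ds\,d\pi=\int\chi\hat wz\,dV .$$

Together with (9), this gives ε > 0 such that

$$X=\{x\in\operatorname{supp}\chi: z(x)\ge\varepsilon\}\quad\text{satisfies}\quad\operatorname{Vol}(X)\ge\varepsilon. \tag{10}$$

Follow a needle forward from x ∈ X. As long as it stays in Ω, Lemma 5(a) gives τ ≤ T for a constant T. Its ĝ-length is at most D, and $1\le\hat w+\hat w^{-\beta}$. So its g-length up to that point is at most D + T.

Since T does not depend on Ω, we may assume that $\Omega\supset B_{R+D+T+1}$. We conclude:

$$\text{from any }x\in X\text{ to its terminal point, the needle lies in }\Omega\setminus Z\text{ and has }\tau\le T. \tag{11}$$

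**Step 4: comparison from both endpoints.** For y ∈ Y, apply Step 3 to $\hat F=\hat d(\cdot,y)$ and the radial needles oriented towards y.

By (11) and ŵ ≤ 2w, the $w^{-2\beta}g$-distance from y to $B_R$ is at most 2T. Since Y is arbitrary, E is bounded in that metric. If n = 3, then β = 0, and this contradicts the unboundedness of E. If γ < γ₀, Lemma 5(c) bounds the g-distance from y to $B_R$, again a contradiction. So case (b) of the Definition does not occur.

Put $d\mu=\hat w^{1-\beta}dV$. For x ∈ M, let $\Gamma_x$ be the set of points y outside the ĝ-cut locus of x such that the minimizing geodesic from x to y lies in Ω∖Z and has τ-length at most T. The relation $y\in\Gamma_x$ is Borel and symmetric. In polar coordinates about x we have $d\mu=J\,d\tau\,d\xi$. Hence Lemma 5(b) gives

$$\mu(\Gamma_x)\le \tfrac1n|S^k|\,T^n\,\hat w(x)^{k-1}. \tag{12}$$

On the other hand, (10) and (11) give

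$$\mu(\Gamma_y\cap B_R)\ge c\qquad\text{for every }y\in Y. \tag{13}$$

Applying (12) at y and comparing with (13), we get ŵ(y) ≥ c, hence w(y) ≥ c/2. Since Y is arbitrary, $\inf_Ew>0$.

Now apply (12) at the points of $B_R$. By (13), symmetry and Fubini's theorem,

$$c\,\mu(Y)\le\int_Y\mu(\Gamma_y\cap B_R)\,d\mu(y)=\int_{B_R}\mu(\Gamma_x\cap Y)\,d\mu(x)\le C .$$

Since ŵ ≥ c on Y, this gives Vol(Y) ≤ C. Therefore Vol(E) < ∞, which excludes case (a).

**Step 5: the rate of decay.** Assume γ₀ ≤ γ < γ₁, and fix $q\in(q_-,q_+)$ with q ≤ 1. Take $Y=E\cap(\overline B_{r'}\setminus B_r)$ with r′ > r. Since $\inf_Ew>0$, for all large r we have

$$\hat d(K,Y)\ge c\,(r-R-1)>1+\operatorname{diam}_dK\ge\operatorname{diam}_{\hat d}K. \tag{14}$$

Let F₀ maximize

$$\frac1{\operatorname{Vol}K}\int_KF\,dV-\frac1{\operatorname{Vol}Y}\int_YF\,dV$$

among functions F that are 1-Lipschitz for $\hat d$. Then $\psi=\min(F_0,\max_KF_0)$ is also a maximizer. So is

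$$\hat F=\min_{y\in Y}\big(\psi(y)+\hat d(\cdot,y)\big),$$

because $\hat F\ge\psi$, with equality on Y. Moreover $\max_Y\hat F\le\max_K\hat F$.

Apply Klartag's theorems to $\hat F$, the volume measure of ĝ, and

$$h=\hat w^{-n}\Big(\frac{1_K}{\operatorname{Vol}K}-\frac{1_Y}{\operatorname{Vol}Y}\Big).$$

Only minimizing segments between points of K∪Y will be used. We may therefore regard a large ĝ-ball as part of a closed manifold, which satisfies some condition CD(κ,N).

By Lemma 6, almost all of K∪Y is covered by disjoint needles I, with $dV=A\,ds\,d\pi$ and

$$\frac1{\operatorname{Vol}K}\int_{I\cap K}A\,ds=\frac1{\operatorname{Vol}Y}\int_{I\cap Y}A\,ds>0. \tag{15}$$

Orient them so that $\hat F$ decreases. If y ∈ Y preceded x ∈ K on a needle, then (14) would give

$$\hat F(y)=\hat F(x)+\hat d(x,y)>\max_K\hat F,$$

which is impossible. So every point of I∩Y comes after every point of I∩K. Stop each needle at the last point of its closure in Y. Then Step 3 applies.

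Choose x ∈ X on a needle satisfying (15). Put s = 0 at x and normalize A(0) = 1. By (9), $\int_{I\cap K}A\ge\int_0^1A\ge c$. By (11) and Lemma 5(a), J decreases for s ≥ 0. Since ŵ ≥ c on Y, it follows that A = J/ŵ ≤ C on I∩Y. Also s ≥ r − R there. Thus (15) gives

$$\operatorname{Vol}(Y)\le C\int_{I\cap Y}A\le C\int_{r-R}^{\ell}A^q .$$

Apply Lemma 5(c) and let r′ → ∞. We obtain $V_E(r)=O(e^{-cr})$ if γ = γ₀, and $V_E(r)=O(r^{1-q/q_-})$ if γ > γ₀. This excludes cases (c) and (d). ∎

## 4. Proofs of Theorems 1 and 2

**Lemma 8.** *Let b be a Busemann function of E.*

*(a) If the closed d-ball of radius t about x is compact, there is x′ with d(x,x′) = t and b(x′) = b(x) − t.*

*(b) If b′ is a Busemann function of an end disjoint from E, then b + b′ attains its infimum over M.*

*Proof.* (a) Let F be based on a set disjoint from the ball. Every path from x to that set crosses the sphere of radius t. So the minimum of F on the sphere is F(x) − t. This passes to the limit.

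(b) Let F and F′ be based on subsets of the two ends. Given x, let y and y′ realize the minima in (6). Every path from y to y′ meets the compact set ∂E. Hence

$$(F+F')(x)\ge\psi(y)+\psi'(y')+d(y,y')\ge\min_{\partial E}(F+F').$$

This also passes to the limit. ∎

### Proof of Theorem 1

Let u be any positive C² supersolution, and take Z = ∅. By Proposition 7, the two ends have Busemann functions b and b′ that are superharmonic on M. By Lemma 8(b) and the strong minimum principle, b + b′ is constant. Thus b is harmonic, hence smooth. It is 1-Lipschitz for d, so Lemma 8(a) gives |∇b| = w > 0. In particular w is smooth.

What remains is the equality case of Bochner's formula, as in [LW2, SWZ]. Let ν = ∇b/w. Let II be the second fundamental form of the level sets of b, and let $\nabla^\top$ be the gradient along them. Then

$$\operatorname{tr}\mathrm{II}=-\varphi_\nu,\qquad |\nabla^2b|^2=w^2\big(\varphi_\nu^2+2|\nabla^\top\varphi|^2+|\mathrm{II}|^2\big).$$

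Bochner's formula becomes $\Delta\varphi=|\mathrm{II}|^2-\varphi_\nu^2+\mathrm{Ric}(\nu,\nu)$. Writing II° for the traceless part of II, this is

$$0=\frac{L_\gamma u}{u}+\big(\mathrm{Ric}(\nu,\nu)-\lambda\big)+|\mathrm{II}^\circ|^2+\frac1\gamma|\nabla^\top\varphi|^2+\delta\varphi_\nu^2 .$$

All five terms are nonnegative, so all of them vanish.

Since $\nabla^\top w=0$, the unit one-form db/w is closed. The flow $\Phi_t$ of ν is complete and preserves this form. It therefore permutes the components of the level sets of b.

Let N be one such component. The function b is constant on each $\Phi_t(N)$ and strictly increasing in t. So Φ: ℝ×N → M is an injective local diffeomorphism. The open images obtained from different components are equal or disjoint. Since M is connected, Φ is onto.

In these coordinates w = w(t), and the slices are umbilic with mean curvature −w′/w. Hence

$$g=dt^2+f(t)^2g_N,\qquad f=(w/w(0))^{-1/k}.$$

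The manifold N is compact, since otherwise ℝ×N would have one end. This proves part 2. If γ < γ₁, then δ > 0, so u is constant, f = 1 and λ = 0. This proves part 1. ∎

**Remark 9.** By Proposition 7, the same splitting holds if, for one fixed supersolution u, each of the two ends is either γ-thick or unbounded in $u^{-2\gamma\beta}g$. At γ = γ₁ this is the metric assumed complete in [SWZ, Corollary 1.2].

### Proof of Theorem 2

By [FCS], there is a positive solution of $L_\gamma u=0$ outside a compact set. After modifying and extending it, we are in the setting of Section 3, with Z a large closed ball. Fix t > 0 such that the closed t-neighbourhood $Z_t$ of Z for d is compact.

Let $E_1,\dots,E_m$ be disjoint γ-thick ends. Proposition 7 gives Busemann functions $b_i$ that are superharmonic on $\{G_{b_i}>0\}$. Normalize them by $b_i(o)=0$.

Fix i ≠ j. The set of minimum points of $b_i+b_j$ is closed, and it is nonempty by Lemma 8(b). Suppose it were contained in $\{G_{b_i}>0\}\cap\{G_{b_j}>0\}$. Then the strong minimum principle would make it open, hence equal to M. This is impossible, because $G_{b_i}=0$ on Z.

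So, after exchanging i and j if necessary, there are a minimum point x and a point ζ ∈ Z with $b_i(\zeta)=b_i(x)-d(x,\zeta)$. Since $b_j$ is 1-Lipschitz, ζ is also a minimum point.

Lemma 8(a) gives $\zeta'\in Z_t$ with $b_i(\zeta')=b_i(\zeta)-t$. Minimality forces $b_j(\zeta')\ge b_j(\zeta)+t$. Therefore

$$\|b_i-b_j\|_{C(Z_t)}\ge t\qquad(i\neq j).$$

The 1-Lipschitz functions vanishing at o restrict to a precompact subset of $C(Z_t)$. This bounds m. ∎

## 5. Proof of Theorem 3

**Model ends.** On $\mathbb R\times S^k$ consider $dt^2+f(t)^2g_{S^k}$, where f is smooth and positive and f = 1 − t for t ≤ 0. The region {t ≤ 0} is the exterior of the Euclidean unit ball, with radial coordinate r = f.

The radial Ricci curvature is −kf″/f. The tangential one exceeds it by $(k-1)(1+f^2(\log f)'')/f^2$. So λ = −kf″/f provided that

$$f^2(\log f)''\ge-1. \tag{16}$$

This holds, for example, if f is convex and |f′| ≤ 1. Under (16), the function $U=f^{-a}$ satisfies $L_\gamma U\ge0$ exactly when

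$$(k-\gamma a)ff''\le\gamma a(k-1-a)f'^2. \tag{17}$$

In each case we construct a model with a positive radial supersolution U such that $r^{n-2}U\to\infty$ as r → ∞.

*Case γ₀ ≤ γ < γ₁.* Take $a=k(1+q_-)/2$. Since $q_-<\beta$, we have a < k − 1, and so k − γa > 0. The equation for $q_-$ gives

$$\gamma a(k-1-a)=(k-\gamma a)(1+kq_-).$$

Thus (17) reads $ff''\le(1+kq_-)f'^2$.

Choose a smooth positive function P on (0,∞), equal to 1 on [1,∞), such that $0\le rP'/P\le1+kq_-$, with equality on the right near r = 0. Solve f′ = −P(f) with f(0) = 1. Then (16) and (17) hold. For large t, f is a decaying exponential if $q_-=0$, and $f\asymp t^{-1/(kq_-)}$ if $q_->0$. Integrating $f^k$ gives the rates in parts 1 and 2.

*Case γ = γ₁.* Let f₀ be the profile just constructed for γ₀. Choose t₀ > 0 such that f₀ is exponential and at most 1/2 on [t₀,∞). Let χ be a smooth cutoff, equal to 0 for t ≤ t₀ and to 1 for t ≥ t₀+1. Set

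$$f=f_0+\chi\sum_{j\ge1}2^{-j-1}e^{-(t-t_j)^2/2}.$$

For t ≥ t₀+1 we have f ≤ 1, and $e^{t^2/2}f$ is log-convex, being a sum of log-convex functions. So (16) holds there. It also holds on [t₀,t₀+1] if all the $t_j$ are large, because f is then C²-close to f₀ on that interval.

Since k ≥ 3, both $f^{k-2}$ and $f^k$ are integrable on [0,∞). The function $f^{1-k}$ is annihilated by $L_{\gamma_1}$. By reduction of order, so is

$$U=f^{1-k}\int_t^\infty f^{k-2}.$$

This U tends to 1/(k−1) as r → ∞.

The volume of $\{t>t_j\}$ is at least $c\,2^{-jk}$. Choose $t_j\to\infty$ so fast that $\omega\le4^{-jk}$ on $[t_j/j,\infty)$. Then $V_E\ne O(\omega)$, even after any fixed rescaling.

*Case γ > γ₁.* Take a = k/γ < k − 1, so that (17) holds automatically. Take f convex, with f′ = 1 for large t.

**Gluing.** As in [AX2], we glue at the poles of a Green function. Let $p_1,p_2,\dots$ be the given points, and put

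$$u_0=\sum_i2^{-i}|x-p_i|^{2-n}.$$

Replace $B(p_i,\varepsilon_i)$ by the region {t > 0} of the model, rescaled by $\varepsilon_i$. The resulting metric is smooth and complete.

Let $U_i$ be the rescaled function U, normalized to equal $2^{-i-1}\varepsilon_i^{2-n}$ on $|x-p_i|=\varepsilon_i$. On that sphere $U_i<u_0$. Since $r^{n-2}U\to\infty$, we have $U_i>u_0$ on $|x-p_i|=1$ once $\varepsilon_i$ is small.

Define u to be $U_i$ on the i-th inserted end, $\min(u_0,U_i)$ on the annulus $\varepsilon_i\le|x-p_i|\le1$, and u₀ elsewhere. This is a positive, locally Lipschitz, weak supersolution. Hence $L_\gamma\ge0$. ∎

## 6. Proof of Corollary 4

**Every end E has infinite volume.** By the monotonicity formula, small intrinsic balls of M of a fixed radius have volume bounded below wherever the ambient curvature is bounded above and the ambient injectivity radius is bounded below; see [Fr]. This proves the claim when those bounds are global. It also proves the claim when some divergent sequence in E has bounded image in $\bar M$.

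In the remaining case, sec ≥ 0 and the closure of E is properly immersed. As in [LW1], we use convexity. By [CG], $\bar M$ has a convex 1-Lipschitz exhaustion function ρ. Its restriction to the minimal hypersurface M is subharmonic.

For $t>\max_{\partial E}\rho$, let v = (ρ − t)₊ on E and v = 0 elsewhere. Then v is subharmonic, 1-Lipschitz and unbounded. Suppose Vol(E) < ∞. Testing the nonnegative measure Δv against cutoffs that equal 1 on $B_r$ and have gradient at most 1/r gives Δv = 0. But v is nonnegative and vanishes somewhere, so v ≡ 0, a contradiction.

**Part 1.** For a unit tangent vector e, the Gauss equation and tr S = 0 give

$$\mathrm{Ric}(e,e)=\overline{\mathrm{biRic}}(e,\nu)-\overline{\mathrm{Ric}}(\nu,\nu)-|Se|^2,\qquad|Se|^2\le\tfrac{n-1}n|S|^2. \tag{18}$$

If M is stable, it carries a positive solution u of the Jacobi equation [FCS]. By (18), $L_1u\ge\frac1n|S|^2u$. If M has two ends, Theorem 1 applies with γ = 1 < γ₁. So M = ℝ×N, u is constant and λ = 0. Hence S = 0, and the Jacobi equation gives $\overline{\mathrm{Ric}}(\nu,\nu)=0$.

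If M has finite index, it is stable outside a compact set [FC]. By (18), $L_1\ge0$ there, and Theorem 2 applies.

**Part 2.** Take u > 0 with $\Delta u+\frac{n-2}n|S|^2u=0$. By (18), $L_{\gamma_1}u\ge0$. Suppose M has two ends. By Theorem 1, M is a warped product, and

$$\mathrm{Ric}(\partial_t,\partial_t)=\lambda=-\tfrac{n-1}n|S|^2.$$

By the equality case in (18), $S\partial_t=\Lambda\partial_t$ for a smooth function Λ, and S = −Λ/k on the tangent spaces of the slices. Since Λ² = kf″/f, the function Λ depends only on t.

The contracted Codazzi equation gives Λ′ + nΛf′/f = 0. Thus $\Lambda=kcf^{-n}$ for a constant c. We have c ≠ 0, because a hyperplane has one end. By the Gauss equation, N has constant sectional curvature $f'^2+c^2f^{2-2n}>0$. Rescaling f and $g_N$, we may assume that

$$f'^2+c^2f^{2-2n}=1,\qquad f''=kc^2f^{1-2n}.$$

These are the equations of the profile of a catenoid. So the universal cover $\mathbb R\times S^k$ of M has the first and second fundamental forms of a catenoid. Its immersion is therefore congruent to the standard embedding. That embedding is injective, so the covering is trivial and M is a catenoid. ∎
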